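\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}

\title{Indefinite Einstein metrics on products of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\n}{\lie{n}}
\newcommand{\li}{\lie{l}}
\newcommand{\gl}{\lie{gl}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tran}[1]{\prescript{t\!}{}{#1}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
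\DeclareMathOperator{\Tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We determine the Lie groups $G$ whose product with some nilpotent Lie group carries a left-invariant pseudoriemannian Einstein metric of nonzero scalar curvature. This happens if and only if $G$ is not unimodular or all derivations of its Lie algebra are traceless. The nilpotent factor can be taken of step at most three, with dimension bounded linearly in $\dim G$. Both the Einstein constant and the metric induced on $G$ can be prescribed.

In particular, a nilpotent Lie algebra is a direct factor of an Einstein nilpotent Lie algebra of nonzero scalar curvature if and only if its Nikolayevsky derivation vanishes. Thus, the necessary condition found by Conti and Rossi becomes sufficient after taking a product.
\end{abstract}

A left-invariant metric on a Lie group amounts to a scalar product on the Lie algebra, and the Einstein condition is then a system of algebraic equations. Deciding which Lie algebras admit a solution is a basic problem in homogeneous geometry.

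In the Riemannian case the solvable Lie groups are the best understood. Homogeneous Ricci-flat metrics are flat (\cite{AK}), and a nonabelian nilpotent Lie group is never Einstein (\cite{Milnor}). By the work of Heber and Lauret (\cite{Heber,Lauret}), Einstein solvmanifolds are governed by nilsoliton metrics on the nilradical. In this theory products bring nothing new: a direct sum of solvable Lie algebras is Einstein if and only if the summands are Einstein with constants of the same sign (\cite{Jablonski}), and a similar statement holds for Einstein nilradicals (\cite[Theorem 7]{Nikolayevsky}).

\smallskip
From now on metrics have arbitrary signature. Conti and Rossi discovered that a nilpotent Lie algebra can then be Einstein with nonzero scalar curvature, and proved that in this case all its derivations are traceless (\cite{CR:nilpotent}); equivalently, its Nikolayevsky derivation is zero. In the opposite direction, they gave criteria for the existence of diagonal and $\sigma$-diagonal Einstein metrics on nice nilpotent Lie algebras, and obtained examples in every dimension $\geq8$ (\cite{CR:nice,CR:survey}). Their criteria add nonvanishing, sign and polynomial conditions to the condition on derivations. An example of dimension $7$, which has no nice basis, was found in \cite{FFS}. These existence results concern special bases or individual Lie algebras, and do not show how far the condition on derivations is from being sufficient.

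Derivations do not obstruct Ricci-flat metrics, and it has been asked whether every nilpotent Lie algebra has one (see \cite{Conti}). Yan and Deng proved that every Lie group acquires a Ricci-flat metric after multiplication by a nilpotent Lie group of step at most two (\cite{YanDeng}). Their theorem is the closest precedent for ours.

\smallskip
In this paper we solve the existence problem up to a nilpotent factor, for all Lie groups and all Einstein constants. Let $\g$ be a Lie algebra and $\lambda\neq0$. We prove that \emph{$\g\oplus\n$ has an Einstein metric with constant $\lambda$ for some nilpotent $\n$ if and only if $\g$ is not unimodular or all derivations of $\g$ are traceless} (Theorem~\ref{thm:main}). No hypothesis is made on bases, solvability or the Killing form, and the restriction of the metric to $\g$ can be chosen at will.

For nilpotent Lie algebras this gives a converse to the obstruction of Conti and Rossi (Corollary~\ref{cor:nilpotent}). It applies to every characteristically nilpotent Lie algebra, and to every nice Lie algebra that satisfies the linear condition of \cite{CR:nice}, whether or not the other conditions hold. We also find that every Lie algebra is a direct factor of an Einstein Lie algebra with any given constant (Corollary~\ref{cor:all}).

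The metrics we construct are not product metrics, so the Ricci tensor contains terms that pair the bracket of $\g$ with the bracket of $\n$. For a suitable metric, one block of the Einstein equation is linear in the bracket of $\n$, and the obstruction to solving it is exactly the condition in the theorem (Section~\ref{sec:pairing}). The remaining blocks are unobstructed. We solve them by enlarging $\n$, first by a derivation and then by copies of a nice Lie algebra with invertible root matrix taken from \cite{CR:nice} (Section~\ref{sec:extensions}).

The whole construction can be carried out over $\Q$, so it produces compact Einstein nilmanifolds. The factor $\n$ depends on $\g$, and we do not determine when it can be omitted.

\section{The Ricci tensor and twisted derivations}
\label{sec:ricci}
In this section we fix notation and prove the identity that underlies the obstruction.

Lie algebras are real and finite-dimensional. A \emph{metric} is a nondegenerate symmetric bilinear form $\langle\,,\rangle$. Given a Lie algebra $\li$ with a metric, let $B$ be the Killing form, and set
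\[\tau(x)=\Tr\ad x,\qquad H=\tau^\sharp.\]
Let $\{u_i\}$ and $\{\tilde u_i\}$ be bases with $\langle u_i,\tilde u_j\rangle=\delta_{ij}$; the tensor $\sum u_i\otimes\tilde u_i$ is the inverse of the metric, and it is symmetric. The Ricci tensor is given by
\begin{equation}
\label{eqn:ricci}
2\Ric(v,w)=\langle dv^\flat,dw^\flat\rangle-\langle\ad v,\ad w\rangle-B(v,w)-\langle[H,v],w\rangle-\langle[H,w],v\rangle,
\end{equation}
where
\begin{gather*}
\langle dv^\flat,dw^\flat\rangle=\frac12\sum_{i,j}\langle[u_i,u_j],v\rangle\langle[\tilde u_i,\tilde u_j],w\rangle,\\
\langle\ad v,\ad w\rangle=\sum_i\langle[v,u_i],[w,\tilde u_i]\rangle
\end{gather*}
(see \cite[7.38]{Besse} and \cite[Section 1]{CR:nilpotent}). We write $\ric$ for the Ricci operator. Throughout the paper $\lambda$ is a fixed real number, and the \emph{defect} of a metric is the symmetric form
\[E=2\Ric-2\lambda\langle\,,\rangle.\]

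Since $\tau$ vanishes on $[\li,\li]$, the formula $\rho(x)=\ad x+\tau(x)\id$ defines a representation of $\li$ on itself. Let $\partial$ be the Chevalley--Eilenberg differential with coefficients in $\rho$; for $X\in\gl(\li)$,
\[\partial X(x,y)=\rho(x)Xy-\rho(y)Xx-X[x,y].\]
We say that $X$ is a \emph{twisted derivation} if $\partial X=0$. On a unimodular Lie algebra these are the ordinary derivations. The second part of the following lemma extends \cite[Theorem 4.1]{CR:nilpotent}, and the third is the contracted Bianchi identity.

\begin{lemma}
\label{lemma:twisted}
Let $X$ be a twisted derivation of $\li$.
\begin{enumerate}[label=(\roman*)]
\item If $\li$ is not unimodular, then $\Tr X=0$.
\item For every metric, $\Tr(\ric\circ X)=0$.
\item For every metric and every $m\in\li$, we have $E(H,m)=\sum_iE([m,u_i],\tilde u_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Viewed as an operator acting on the second argument, the condition $\partial X=0$ reads
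\begin{equation}
\label{eqn:twisted}
[\ad x,X]+\tau(x)X+\ad(Xx)-\tau\otimes Xx=0.
\end{equation}
Taking the trace gives $\tau(x)\Tr X=0$, which proves (i).

Set $b(x,y)=B(Xx,y)+\tau(x)\Tr(\ad y\circ X)$. Composing \eqref{eqn:twisted} with $\ad y$ and taking the trace, we find $b(x,y)=\Tr(\ad[x,y]\circ X)$; thus, $b$ is skew-symmetric. Now put $v=Xu_k$, $w=\tilde u_k$ in \eqref{eqn:ricci} and sum over $k$. The first, second and fifth terms add up to
\[-\frac12\sum_{i,j}\langle\partial X(u_i,u_j),[\tilde u_i,\tilde u_j]\rangle=0,\]
and the other two add up to $-\sum_kb(u_k,\tilde u_k)=0$. This proves (ii).

The coboundary $x\mapsto\rho(x)m$ is the twisted derivation $\tau\otimes m-\ad m$, so (ii) gives $\Ric(H,m)=\Tr(\ric\circ\ad m)$. Since $\langle H,m\rangle=\Tr\ad m$, we obtain (iii).
\end{proof}

We will say that a Lie algebra $\g$ is \emph{unobstructed} if $\lambda\Tr X=0$ for every twisted derivation $X$. By the lemma, this means that $\lambda=0$, or $\g$ is not unimodular, or all derivations of $\g$ are traceless.

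\section{Pairing with a two-step Lie algebra}
\label{sec:pairing}
In this section $\g$ is an unobstructed Lie algebra with basis $\{x_i\}$ and dual basis $\{x^i\}$. We regard its Killing form also as a map $B\colon\g\to\g^*$. Our aim is to construct a metric on the sum of $\g$ and a two-step Lie algebra whose defect has a special form.

To a skew-symmetric bilinear map $\xi\colon\g^*\times\g^*\to\g^*$, not required to satisfy the Jacobi identity, we associate the endomorphisms of $\g$
\[T_\xi x=\frac12\sum_{i,j}\xi(x^i,x^j)(x)\,[x_i,x_j],\qquad S_\xi x=\sum_{i,j}\xi(x^i,x^j)\bigl(\rho(x_j)x\bigr)\,x_i.\]
For $X\in\gl(\g)$ we have
\begin{equation}
\label{eqn:duality}
\begin{aligned}
\Tr(T_\xi X)&=\frac12\sum_{i,j}\xi(x^i,x^j)\bigl(X[x_i,x_j]\bigr),\\
\Tr\bigl((T_\xi+S_\xi)X\bigr)&=-\frac12\sum_{i,j}\xi(x^i,x^j)\bigl(\partial X(x_i,x_j)\bigr).
\end{aligned}
\end{equation}
In the unimodular case, $T_\xi+S_\xi$ is up to a constant the bilinear moment map of \cite[Section 3]{CR:nilpotent}. There $\xi$ is the dual of the bracket under a metric; here it is a free variable.

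\begin{lemma}
\label{lemma:xi}
There exists $\xi$ such that $T_\xi+S_\xi=2\lambda\id$ and the bilinear form $B(x,S_\xi y)$ is symmetric.
\end{lemma}
\begin{proof}
If $\lambda=0$, take $\xi=0$. Assume $\lambda\neq0$, so that twisted derivations are traceless. It suffices to show that $(2\lambda\id,0)$ is in the image of the linear map
\[\xi\mapsto\bigl(T_\xi+S_\xi,\ \text{skew part of }B(\,\cdot\,,T_\xi\,\cdot\,)\bigr).\]
A linear functional that annihilates the image is given by $X\in\gl(\g)$ and a skew-symmetric map $K\colon\g^*\to\g$ such that $\Tr((T_\xi+S_\xi)X)+\Tr(T_\xi KB)=0$ for all $\xi$. By \eqref{eqn:duality}, this means
\begin{equation}
\label{eqn:XK}
\partial X(x,y)=KB[x,y],\qquad x,y\in\g.
\end{equation}
We must prove that \eqref{eqn:XK} implies $\Tr X=0$.

Let $\g=\lie s\ltimes\lie r$ be a Levi decomposition and $\pi\colon\g\to\lie s$ the projection. Recall that $B(\lie r,[\g,\g])=0$; hence $B(\lie r,\lie s)=0$ and $[\g,\lie r]\subset\ker B$. By \eqref{eqn:XK}, the cocycle $c=\partial X$ vanishes when one of its arguments is in $\lie r$. For $r\in\lie r$, the equation $\partial c(r,x,y)=0$ then reduces to $\rho(r)c(x,y)=0$. So $c$ descends to a $2$-cocycle of $\lie s$ with values in the submodule $\{m\in\g\mid\rho(\lie r)m=0\}$. By Whitehead's lemma (\cite[Chapter III]{Jacobson}), the second cohomology of $\lie s$ with finite-dimensional coefficients vanishes. Therefore $c=\partial X_0$ for some $X_0\in\gl(\g)$ with $X_0(\lie r)=0$. As $X-X_0$ is a twisted derivation,
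\[\Tr X=\Tr X_0=\Tr A,\qquad\text{where } A=\pi X_0|_{\lie s}.\]

Set $A'=\pi KB|_{\lie s}$. Then $\Tr A'=\Tr(K\circ B\pi)=0$, because $K$ is skew-symmetric and $B\pi$ is symmetric. Since $\tau$ vanishes on $\lie s$, projecting \eqref{eqn:XK} gives
\begin{equation}
\label{eqn:quasi}
[Ax,y]+[x,Ay]=(A+A')[x,y],\qquad x,y\in\lie s.
\end{equation}
Let $\{s_i\}$, $\{\tilde s_i\}$ be dual bases for the Killing form $\kappa$ of $\lie s$. By invariance of $\kappa$, every $F\in\gl(\lie s)$ satisfies
\[\sum_{i,j}\kappa([Fs_i,s_j],[\tilde s_i,\tilde s_j])=\sum_{i,j}\kappa(F[s_i,s_j],[\tilde s_i,\tilde s_j])=-\Tr F.\]
Hence \eqref{eqn:quasi} yields $2\Tr A=\Tr A+\Tr A'$, and $\Tr A=0$.
\end{proof}

Fix $\xi$ as in the lemma. Let $V=\g^*\oplus\g$, with inclusions $\iota\colon\g^*\to V$ and $\iota'\colon\g\to V$, and let $Z$ be another copy of $\g^*$. Define a skew-symmetric map $\nu\colon V\times V\to Z$ by
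\[\nu(\iota\alpha,\iota\beta)=\xi(\alpha,\beta),\qquad \nu(\iota'y,\iota\beta)=\beta\circ\ad y,\qquad\nu(\iota'y,\iota'y')=0.\]
This makes $V\oplus Z$ into a nilpotent Lie algebra of step at most two, in which $Z$ is central. Define
\[\sigma\colon\g\to V^*,\qquad\sigma(x)(v)=\sum_i\nu(v,\iota x^i)\bigl(\rho(x_i)x\bigr).\]
From the definitions,
\begin{equation}
\label{eqn:sigma}
\sigma(x)(\iota\beta)=\beta(S_\xi x),\qquad\sigma(x)(\iota'y)=-B(x,y)+\tau([y,x])=-B(x,y).
\end{equation}

\begin{lemma}
\label{lemma:k}
There is a symmetric map $k\colon V^*\to V$ such that $k\sigma=\iota B$.
\end{lemma}
\begin{proof}
By the second equation in \eqref{eqn:sigma}, $\ker\sigma\subset\ker B$, so $k\sigma=\iota B$ defines $k$ on $\sigma(\g)$. By the first equation, $\sigma(y)(k\sigma(x))=B(x,S_\xi y)$, which is symmetric in $x$ and $y$. Thus, the bilinear form defined by $k$ on $\sigma(\g)\times V^*$ extends to a symmetric form on $V^*$.
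\end{proof}

\begin{proposition}
\label{prop:pairing}
Let $f$ be a symmetric bilinear form on $\g$. There are a nilpotent Lie algebra $\n$ of step at most two and a metric on $\li=\g\oplus\n$ that restricts to $f$ on $\g$, such that $\dim\li\leq16\dim\g$ and
\begin{equation}
\label{eqn:defect}
E=\sum_ap_a\,\phi_a^2-\sum_bq_b\,(y_b^\flat)^2.
\end{equation}
Here each sum has at most $\dim\li$ terms, the numbers $p_a,q_b$ are nonzero, the one-forms $\phi_a$ vanish on $\g$, $[\n,\n]$ and $H$, and the vectors $y_b$ lie in the center of $\n$.
\end{proposition}
\begin{proof}
Let $\lie a$ be the direct sum of the Lie algebras $\g$ and $V\oplus Z$. Let $\gamma$ be the symmetric form on $\lie a$ that equals $f$ on $\g$, pairs $\g$ with $Z=\g^*$ by duality, and has no other component. Set
\[h=\sum_i(x_i\otimes\iota x^i+\iota x^i\otimes x_i)+k\in S^2\lie a.\]

We first realize $\gamma$ as a block of a metric and $h$ as the corresponding block of its inverse. Let $\hat{\lie a}=\{\hat\alpha\mid\alpha\in\lie a^*\}$ be a copy of $\lie a^*$, and give $\lie a\oplus\hat{\lie a}$ the form
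\[\langle a+\hat\alpha,a'+\hat\alpha'\rangle=\gamma(a,a')+\alpha(a')+\alpha'(a)+h(\alpha,\alpha').\]
Adjoining a space dual to its radical, we embed $\lie a\oplus\hat{\lie a}$ in a nondegenerate space $\li$ of dimension at most $4\dim\lie a=16\dim\g$. Let $Y=\hat{\lie a}^\perp$. The pairing between $\lie a$ and $\hat{\lie a}$ is perfect, so $\li=\lie a\oplus Y$. Declare $Y$ to be an abelian direct factor, and set $\n=V\oplus Z\oplus Y$.

If $\alpha\in\lie a^*$ is extended by zero on $Y$, then $\alpha^\sharp=\hat\alpha$. Consequently, the component of $\sum u_i\otimes\tilde u_i$ in $\lie a\otimes\lie a$ is $h$, and the component of $\alpha^\sharp$ in $\lie a$ is $h(\alpha,\cdot)$. In particular $H\in\iota\tau+Y$. Moreover
\[(Y\oplus Z)^\perp=\{(\beta+\eta)^\sharp\mid\beta\in\g^*,\ \eta\in V^*\}\subset\hat{\lie a}.\]
We claim that
\begin{equation}
\label{eqn:block}
E(u,w)=0\qquad\text{for }u\in\g\oplus Z,\quad w\in(Y\oplus Z)^\perp.
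\end{equation}

Write $w=(\beta+\eta)^\sharp$. Its components in $\g$ and $V$ are
\[w_\g=\sum_i\eta(\iota x^i)x_i,\qquad w_V=\iota\beta+k\eta.\]
Since $Y$ is central, we can compute \eqref{eqn:ricci} with $h$ in place of $\sum u_i\otimes\tilde u_i$. We have $\langle[a,a'],w\rangle=\beta([a_\g,a'_\g])$, and the only terms of $h$ with second factor in $\g$ are the $\iota x^i\otimes x_i$. Therefore
\[\langle du^\flat,dw^\flat\rangle=\frac12\sum_{i,j}\langle\nu(\iota x^i,\iota x^j),u\rangle\,\beta([x_i,x_j]).\]
In addition, $[H,u]=0$ and $[H,w]=\nu(\iota\tau,w_V)\in Z$.

Suppose $u\in Z$. Then $u$ is central and orthogonal to both $Z$ and $w$, so all terms of $E(u,w)$ vanish. Suppose $u=x\in\g$. Then
\begin{align*}
\langle dx^\flat,dw^\flat\rangle&=\beta(T_\xi x),\\
\langle\ad x,\ad w\rangle+\langle[H,w],x\rangle&=\sum_i\nu(w_V,\iota x^i)\bigl([x,x_i]-\tau(x_i)x\bigr)=-\sigma(x)(w_V),\\
B(x,w)&=B(x,w_\g)=\eta(\iota Bx).
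\end{align*}
By \eqref{eqn:sigma}, the symmetry of $k$ and Lemmas~\ref{lemma:xi} and~\ref{lemma:k},
\[2\Ric(x,w)=\beta(T_\xi x+S_\xi x)+\eta\bigl(k\sigma(x)-\iota Bx\bigr)=2\lambda\beta(x)=2\lambda\langle x,w\rangle.\]
This proves \eqref{eqn:block}.

The spaces $\g\oplus Z\subset\lie a$ and $(Y\oplus Z)^\perp\subset\hat{\lie a}$ intersect trivially. Let $P$ be a projection of $\li$ with kernel $\g\oplus Z$ whose image contains $(Y\oplus Z)^\perp$. Set $E_1=E(P\,\cdot\,,P\,\cdot\,)$ and $E_2=E-E_1$. The radical of $E_1$ contains $\g\oplus Z$, and by \eqref{eqn:block} the radical of $E_2$ contains $(Y\oplus Z)^\perp$. Diagonalizing $E_1$ and $E_2$ gives \eqref{eqn:defect}, with $y_b\in Y\oplus Z$ and with linearly independent forms $\phi_a$ that vanish on $\g\oplus Z$.

It remains to prove that $\phi_a(H)=0$. We have $\langle y_b,H\rangle=\tau(y_b)=0$, and the $\phi_a$ vanish on $[\li,\li]$. Thus, Lemma~\ref{lemma:twisted}(iii) becomes
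\[\sum_ap_a\phi_a(H)\phi_a(m)=-\sum_bq_b\langle[m,y_b],y_b\rangle=0,\qquad m\in\li,\]
and we conclude by linear independence.
\end{proof}

\section{Extensions of the nilpotent factor}
\label{sec:extensions}
In this section we show how to remove a defect of the form \eqref{eqn:defect} without changing the factor $\g$.

Let $\li=\g\oplus\n$ have a metric, with $\n$ nilpotent. An \emph{extension} of $\li$ is a Lie algebra $\tilde\li=\g\oplus\tilde\n$ with a metric that restricts to that of $\li$, where $\tilde\n$ is nilpotent, contains $\n$ as a subalgebra, and contains $\li^\perp$. Forms on $\li$ are extended by zero on $\li^\perp$. Both $\tau$ and $B$ are pulled back from $\g$, so $\tau$, $B$ and $H$ do not change under extensions. If in addition $[H,\li^\perp]=0$, the last three terms of \eqref{eqn:ricci} do not change.

The first extension moves the defect to directions that are either generators or central.

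\begin{lemma}
\label{lemma:derivation}
Let $\li$ be as in Proposition~\ref{prop:pairing}. It has an extension $\li_1=\g\oplus\n_1$, with $\n_1$ of step at most three, and an orthogonal decomposition $\li_1=\li\oplus U\oplus C$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\dim(U\oplus C)\leq2\dim\li+1$;
\item $U$ is orthogonal to $[\li_1,\li_1]$ and $C$ is central;
\item the defect of $\li_1$ is the sum of a form on $U$ and a form on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ and $C$ be abelian Lie algebras with bases $\{w_b\}$ and $\{z_a\}$. Define an endomorphism $D$ of $\li\oplus W\oplus C$ by
\[Dw_b=y_b,\qquad Dv=\sum_a\phi_a(v)z_a\quad(v\in\li),\qquad Dz_a=0.\]
It takes values in the center and kills the derived algebra, so it is a derivation. Let $\li_1$ be the semidirect product obtained by adjoining an element $t$ with $\ad t=D$, and set $U=\R t\oplus W$. Since $D\g=0$, we have $\li_1=\g\oplus\n_1$ with $\n_1=\n\oplus U\oplus C$. The derived algebra of $\n_1$ lies in the sum of $C$ and the center of $\n$. The next term of the lower central series lies in $C$, which is central. Hence $\n_1$ has step at most three.

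Extend the metric by declaring $t$, the $w_b$ and the $z_a$ to be orthogonal to each other and to $\li$, with
\[\langle t,t\rangle=1,\qquad\langle w_b,w_b\rangle=1/q_b,\qquad\langle z_a,z_a\rangle=p_a.\]
Then (i) and (ii) are clear. Since $DH=0$, we also have $[H,U\oplus C]=0$.

On $\li\times\li$, the brackets $[t,w_b]=y_b$ add $\sum q_b(y_b^\flat)^2$ to the first term of \eqref{eqn:ricci}. The brackets $[t,v]=Dv$ add $\langle Dv,Dw\rangle=\sum p_a\phi_a(v)\phi_a(w)$ to $\langle\ad v,\ad w\rangle$. By \eqref{eqn:defect}, the new defect vanishes on $\li\times\li$.

The map that equals $\id$ on $\li$ and $-\id$ on $U\oplus C$ is an isometric automorphism, so the defect vanishes on $\li\times(U\oplus C)$. Finally, if $v\in U$ and $w\in C$, then $dv^\flat=0$ and $\ad w=0$, and every term of \eqref{eqn:ricci} is zero.
\end{proof}

The second extension is modelled on the nice Lie algebra
\[\texttt{842:117}\qquad(0,0,0,0,e^{12},e^{34},e^{15}+e^{24}+e^{36},e^{13}+e^{25}+e^{46})\]
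of \cite[Example 3.3]{CR:nice}. Its nonzero brackets are indexed by the set $\mathcal I$ of triples $I=(i,j;k)$ given by
\[(1,2;5),\ (3,4;6),\ (1,5;7),\ (2,4;7),\ (3,6;7),\ (1,3;8),\ (2,5;8),\ (4,6;8).\]
We call $i,j$ the inputs of $I$ and $k$ its output. We will use three properties.
\begin{itemize}
\item For all real numbers $c=(c_I)$, the brackets $[e_i,e_j]=c_Ie_k$ define a nilpotent Lie algebra $\lie b_c$ of step at most three. Indeed, each two-form $e^{ij}$ that occurs is closed.
\item The basis is nice: a triple is determined by its two inputs, and also by one input and the output.
\item The $8\times8$ root matrix $M$, whose $I$-th row is the linear form $d_k-d_i-d_j$, is invertible. Indeed, $Md=0$ implies
\[2d_1+d_2=d_2+d_4=2d_3+d_4,\qquad d_1+d_3=d_1+2d_2=d_3+2d_4.\]
So $d_2=2d_3$, $d_3=2d_2$, $d_4=2d_1$ and $d_1=2d_4$, and therefore $d=0$.
\end{itemize}

Let $v\in\li=\g\oplus\n$ satisfy $\langle v,v\rangle\neq0$. We say that $v$ is a \emph{source} if $v^\flat$ is closed and vanishes on $\g$ and $H$, and a \emph{sink} if $v$ is in the center of $\n$.

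\begin{lemma}
\label{lemma:nice}
Let $\n$ have step at most three, let $v$ be a source or a sink, and let $\theta\in\R$. There is an extension $\tilde\li=\g\oplus\tilde\n$ of dimension $\dim\li+14$, with $\tilde\n$ of step at most three, whose defect is
\[\tilde E=E+\theta\,(v^\flat)^2.\]
A source or sink of $\li$ remains such in $\tilde\li$, provided it is of the same kind as $v$ or orthogonal to $v$.
\end{lemma}
\begin{proof}
Let $r=\langle v,v\rangle$. Set $p=1$ if $v$ is a source and $p=8$ if $v$ is a sink. Let $\lie k$ have basis $\{e_l,\bar e_l\mid1\leq l\leq8,\ l\neq p\}$, with dual basis $\{e^l,\bar e^l\}$ and metric $\sum_{l\neq p}e^l\odot\bar e^l$, where $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$. Let $\tilde\li$ be the orthogonal sum of $\li$ and $\lie k$. Put
\[e^1=\bar e^1=v^\flat\ \text{ if }p=1,\qquad e_8=\bar e_8=v\ \text{ if }p=8.\]
Denoting by $\mu$ the bracket of $\li$, define the bracket of $\tilde\li$ as
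\[\mu+\sum_{I\in\mathcal I}(\epsilon_I+c_I\bar\epsilon_I),\qquad\epsilon_I=e^i\wedge e^j\otimes e_k,\quad\bar\epsilon_I=\bar e^i\wedge\bar e^j\otimes\bar e_k,\]
with constants $c_I$ to be chosen. This is meaningful because $1$ is never an output and $8$ is never an input.

Write $\lie b$ for the Lie algebra $\lie b_c$ with all constants equal to one. If $p=1$, then $\tilde\li$ is a subalgebra of $\li\oplus\lie b\oplus\lie b_c$, in which $\li$ is embedded as the graph of the homomorphism $u\mapsto v^\flat(u)(e_1+\bar e_1)$. If $p=8$, it is the quotient of $\li\oplus\lie b\oplus\lie b_c$ that identifies the central elements $v$, $e_8$ and $\bar e_8$. In both cases $\tilde\li=\g\oplus\tilde\n$ is an extension, $\tilde\n=\n\oplus\lie k$ has step at most three, and $[H,\lie k]=0$. The last assertion of the statement follows from the form of the bracket.

Only the first two terms of \eqref{eqn:ricci} change. They are obtained by contracting two copies of the bracket, either along both inputs or along one input and the output. In each $\epsilon_I$ and $\bar\epsilon_I$, at least two of the three factors belong to $\lie k$ or $\lie k^*$. It follows that these tensors have zero contraction with $\mu$. The span of the $e_l$, $l\neq p$, is totally isotropic, so the contractions of $\epsilon_I$ with $\epsilon_J$ vanish; the same holds for $\bar\epsilon_I$ and $\bar\epsilon_J$. By the nice condition, the contractions of $\epsilon_I$ with $\bar\epsilon_J$ vanish unless $I=J$. For $I=J$, the contribution to $2\Ric$ is $c_I$ times
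\[\langle e^i,\bar e^i\rangle\langle e^j,\bar e^j\rangle\,e_k^\flat\odot\bar e_k^\flat-\langle e^j,\bar e^j\rangle\langle e_k,\bar e_k\rangle\,e^i\odot\bar e^i-\langle e^i,\bar e^i\rangle\langle e_k,\bar e_k\rangle\,e^j\odot\bar e^j.\]
Each scalar product in this expression equals $r$ when the index is $p$, and $1$ otherwise.

Set $\omega_I=rc_I$ if $p$ occurs in $I$, and $\omega_I=c_I$ otherwise, and let $m=\tran M\omega$. Summing over $I$, we find that $2\Ric$ changes by
\[\frac{2m_p}{r}\,(v^\flat)^2+\sum_{l\neq p}m_l\,e^l\odot\bar e^l.\]
Since $M$ is invertible and $r\neq0$, we can choose $c$ so that $m_p=r\theta/2$ and $m_l=2\lambda$ for $l\neq p$. Then $\tilde E=E+\theta(v^\flat)^2$.
\end{proof}

\begin{remark}
The last computation is a relative version of the formula for $\sigma$-diagonal metrics in \cite[Theorem 2.3]{CR:nice}, which has its Riemannian origin in \cite{Payne}. Using two copies of the diagram makes $\omega$ linear in the structure constants. This is why no sign or nonvanishing condition appears.
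\end{remark}

\section{Einstein metrics on products}
\label{sec:main}
We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $\g$ be a nonzero Lie algebra, $f$ a symmetric bilinear form on $\g$ and $\lambda\in\R$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\lambda=0$, or $\g$ is not unimodular, or all derivations of $\g$ are traceless;
\item there is a unimodular Lie algebra $\n$ such that $\g\oplus\n$ has a metric with $\ric=\lambda\id$;
\item there is a nilpotent Lie algebra $\n$ of step at most three, with $\dim\n\leq1500\dim\g$, such that $\g\oplus\n$ has a metric with $\ric=\lambda\id$ that restricts to $f$ on $\g$.
\end{enumerate}
If these conditions hold and $\g$, $f$, $\lambda$ are defined over $\Q$, then $\n$ and the metric in (iii) can be chosen to be defined over $\Q$.
\end{theorem}
\begin{proof}
It is clear that (iii) implies (ii). Assume (ii), and suppose that $\g$ is unimodular. A derivation $X$ of $\g$, extended by zero on $\n$, is a derivation of the unimodular Lie algebra $\g\oplus\n$. By Lemma~\ref{lemma:twisted}(ii), $\lambda\Tr X=0$. This proves (i).

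Assume (i), so that $\g$ is unobstructed. Proposition~\ref{prop:pairing} and Lemma~\ref{lemma:derivation} give a metric on $\li_1=\li\oplus U\oplus C$ that restricts to $f$ on $\g$, whose defect is the sum of a form on $U$ and a form on $C$. Every nonisotropic vector of $U$ is a source, because $\g$ and $H$ lie in $\li$. Every nonisotropic vector of $C$ is a sink.

On a nondegenerate space of dimension $d$, a symmetric form is a linear combination of at most $3d$ squares $(v^\flat)^2$ with $v$ nonisotropic. To see this, diagonalize the form. If an isotropic vector $v$ occurs, choose $u$ such that $u$ and $v\pm u$ are nonisotropic, and write
\[(v^\flat)^2=\tfrac12(v^\flat+u^\flat)^2+\tfrac12(v^\flat-u^\flat)^2-(u^\flat)^2.\]
Thus, the defect of $\li_1$ has the form $-\sum_s\theta_s(v_s^\flat)^2$, where each $v_s$ is a source in $U$ or a sink in $C$, and there are at most $3\dim(U\oplus C)$ terms.

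Apply Lemma~\ref{lemma:nice} to each pair $(v_s,\theta_s)$ in turn. This is possible because $U$ is orthogonal to $C$. The result is a Lie algebra $\g\oplus\n$, with $\n$ of step at most three, and a metric with defect zero that restricts to $f$. Writing $n=\dim\g$, its dimension is at most
\[16n+(1+3\cdot14)(32n+1)\leq1500n.\]

For the last assertion, observe that the construction only involves solving linear systems, choosing complements, diagonalizing symmetric forms and avoiding finitely many quadrics. If the data are rational, each of these steps can be performed over $\Q$.
\end{proof}

\begin{remark}
For $\lambda=0$, the existence of a nilpotent factor is due to Yan and Deng \cite{YanDeng}, who obtain one of step at most two. For $\lambda\neq0$ and $\g$ unimodular, a nonzero nilpotent $\n$ must have step at least three, since otherwise it has a derivation with nonzero trace. We have not tried to optimize the constant $1500$.
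\end{remark}

The Nikolayevsky derivation of $\g$ is a semisimple derivation $N$ such that $\Tr(NX)=\Tr X$ for every derivation $X$ (\cite{Nikolayevsky}). It is zero if and only if all derivations are traceless. By a nilmanifold we mean a compact quotient $\Gamma\backslash G$ of a simply connected nilpotent Lie group by a lattice. A metric on it is called invariant if it is induced by a left-invariant metric on $G$.

\begin{corollary}
\label{cor:nilpotent}
A nilpotent Lie algebra $\g$ is a direct factor of a nilpotent Lie algebra with an Einstein metric of nonzero scalar curvature if and only if its Nikolayevsky derivation is zero.

For a nilmanifold $\Gamma\backslash G$ with Lie algebra $\g$, this condition holds if and only if the product of $\Gamma\backslash G$ with some nilmanifold has an invariant Einstein metric of nonzero scalar curvature.
\end{corollary}
\begin{proof}
Nilpotent Lie algebras are unimodular, so the first statement and the ``if'' part of the second follow from Theorem~\ref{thm:main}. By \cite{Malcev}, a simply connected nilpotent Lie group has a lattice if and only if its Lie algebra is defined over $\Q$. For the ``only if'' part, we can therefore take $f$ and $\lambda\neq0$ rational and obtain a rational $\n$. The corresponding group has a lattice $\Gamma'$, and the metric descends to the quotient by $\Gamma\times\Gamma'$.
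\end{proof}

Thus, among nilpotent Lie algebras, any necessary condition for an Einstein metric of nonzero scalar curvature that is inherited by direct factors is a consequence of the vanishing of the Nikolayevsky derivation.

\begin{example}
A Lie algebra is called characteristically nilpotent if all its derivations are nilpotent. Such derivations are traceless, so Corollary~\ref{cor:nilpotent} applies to every Lie algebra in this class, in any dimension and step.
\end{example}

\begin{example}
On a nice nilpotent Lie algebra with root matrix $M_\Delta$, all derivations are traceless if and only if the linear system $\tran{M_\Delta}X=[1]$ has a solution (\cite[Lemma 2.1]{CR:nice}). The Lie algebras
\begin{align*}
&\texttt{952:384}&&(0,0,0,0,e^{12},e^{34},e^{14}+e^{23},e^{13}+e^{25},e^{15}+e^{24}+e^{36}),\\
&\texttt{9631:93a}&&(0,0,0,e^{12},e^{13},e^{23},e^{14},e^{15}+e^{26},e^{17}+e^{24}+e^{35}),\\
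&\texttt{96421:147a}&&(0,0,0,e^{12},e^{13},e^{24},e^{15}+e^{23},e^{14}+e^{26},e^{16}+e^{28}+e^{35})
\end{align*}
satisfy this condition, but have no diagonal Einstein metric of nonzero scalar curvature. They fail the nonvanishing, sign and polynomial conditions respectively (\cite[Section 2.1]{CR:nice}). By Corollary~\ref{cor:nilpotent}, each of them is nevertheless the Lie algebra of a factor of an Einstein nilmanifold with nonzero scalar curvature.
\end{example}

If the second factor is not required to be unimodular, no obstruction is left.

\begin{corollary}
\label{cor:all}
For every Lie algebra $\g$, every metric $f$ on $\g$ and every $\lambda\in\R$, there is a solvable Lie algebra $\lie h$ such that $\g\oplus\lie h$ has a metric with $\ric=\lambda\id$ that restricts to $f$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the direct sum of $\g$ and the nonabelian Lie algebra of dimension two, which is not unimodular.
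\end{proof}

In particular, every nilpotent Lie algebra is a direct factor of an Einstein solvable Lie algebra of nonzero scalar curvature, and of its nilradical. So the Riemannian splitting theorems of \cite{Jablonski,Nikolayevsky} have no analogue in indefinite signature.

\end{document}
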